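\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{prop*}{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ct}{\mathcal T}
\newcommand{\ce}{\mathcal E}
\newcommand{\cl}{\mathcal L}
\newcommand{\aM}{\tilde M}
\newcommand{\an}{\tilde\nabla}
\newcommand{\aR}{\tilde R}
\newcommand{\aDe}{\tilde\Delta}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Rho}{\mathsf P}
\newcommand{\J}{\mathsf J}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[ambient metrics and tractors]{A Short Route from Ambient Metrics
to Normal Standard Tractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
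We give a short proof of the theorem of \v Cap and Gover which says that
an ambient metric induces the normal standard tractor connection exactly
when its tangential Ricci curvature vanishes along the bundle of
metrics. The proof consists in taking two traces on this null
hypersurface. It uses no frames, coordinates or normal forms. As an
application, we also derive their tractor formulae for the covariant
derivatives of the ambient curvature, including the case of metrics that
are Ricci flat beyond the critical order.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
A conformal manifold $M$ of dimension $n\geq 3$ gives rise to two
geometric objects that imitate the flat space $\R^{n+2}$ containing the
light cone. One is the standard tractor bundle with its normal
connection, which is the linear version of Cartan's conformal
connection, see \cite{BEG,tractors}. The other is the ambient metric of
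Ch.~Fefferman and C.R.~Graham \cite{FG85,FG}, a homogeneous metric on a
manifold $\aM$ which contains the bundle $\cq$ of metrics in the
conformal class as a hypersurface. The main theorem of A.~\v Cap and
A.R.~Gover in \cite{CG} links the two. If the Ricci curvature of an
ambient metric vanishes on vectors tangent to $\cq$, then its
Levi--Civita connection descends to the normal tractor connection. No
further hypothesis is needed. In particular, the one--form $\al$ dual to
the generator $X$ of the dilations is not assumed to be closed, and the
hardest part of the theorem is to deduce that $d\al$ vanishes along
$\cq$.

In \cite{CG} this is done by expressing part of the ambient curvature
through the covariant derivative of $d\al$, and then evaluating a trace
of that derivative term by term in a pair of adapted frames. A second
route puts the metric into a normal form by means of geodesics
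transverse to $\cq$ and computes the Ricci tensor in the resulting
coordinates, see \cite[Chapters 2 and 3]{FG}. The tractor connection can
then be read off from the Christoffel symbols, as in
\cite[Section 2]{GW}. More recently, R.~Mor\'on and F.J.~Palomo
\cite{MP1,MP2} have related normality to the Gauss equation of a
submanifold of codimension two. For the link between the Ricci curvature
and $d\al$, they refer to \cite{CG}.

The purpose of this note is to show that these computations can be
avoided. The curvature endomorphisms whose traces are needed take values
in $X^\perp=T\cq$, so their traces can be computed inside $\cq$, and a
transverse direction never has to be chosen. The failure of $d\al$ to
vanish along $\cq$ is measured by a one--form $\ph$ on $\cq$, and the
first trace gives
$$
\Ric(\,\cdot\,,X)|_{T\cq}=n\ph-d(\ph(X)).
$$
This settles the question about $d\al$ at once. The second trace
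identifies the remaining tangential Ricci curvature with the obstruction
to normality. The argument occupies \ref{2.3} and \ref{2.4}, and it
proves Proposition 2.4 and Theorems 2.5 and 2.6 of \cite{CG} in full. In
section \ref{3} we prove Theorem 3.4 of \cite{CG}, which supplies tractor
formulae for the ambient curvature and its derivatives.

The displayed identity is an instance of the contracted Codazzi equation
of a null hypersurface. In general relativity, the components of that
equation are known as the Raychaudhuri and Damour equations, see
\cite{GJ}, and $\cq$ is viewed as a horizon in \cite{MS}. What we
contribute is the use of this equation to shorten the proof. We derive
it directly in the case at hand. The construction of the bundle and the
connection is the one of \cite{CG}, and the inductive step in section
\ref{3} follows \cite[3.3]{CG}. No result of \cite{CG} or \cite{FG} is
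used in the proofs.

\section{The tractor connection of an ambient metric}\label{2}
\subsection{Conformal structures and standard tractors}\label{2.1}
Let $M$ have dimension $n\geq 3$ and carry a conformal structure of
signature $(p,q)$. The values of the metrics in the conformal class form
a ray subbundle $\pi:\cq\to M$ of $S^2T^*M$, on which $\R_+$ acts by
$\rho^s(g_x)=s^2g_x$. Sections of the density bundle $\ce[w]$ are
functions on $\cq$ that are homogeneous of degree $w$. The conformal
class defines a bundle metric on $TM[-1]=TM\otimes\ce[-1]$.

Consider a vector bundle $\ct\to M$ with a metric $h$ of signature
$(p+1,q+1)$, a null line subbundle $\ct^1\cong\ce[-1]$, and a connection
$\nabla$ preserving $h$. Put $\ct^0=(\ct^1)^\perp$. These data form a
{\em standard tractor bundle\/} for the conformal structure if
\begin{equation}\label{solder}
TM[-1]=TM\otimes\ct^1\to\ct^0/\ct^1,\qquad
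v\otimes\si\mapsto\nabla_v\si\ \bmod\ \ct^1
\end{equation}
is an isometry. If the curvature $\ka$ of $\nabla$ preserves $\ct^1$,
then each $\ka(u,v)$ acts on $\ct^0/\ct^1$, and hence defines an
endomorphism $C(u,v)$ of $TM$. The connection is {\em normal\/} if $\ka$
preserves $\ct^1$ and the contraction
$$
\Ric^C(v,v'):=\tr\big(u\mapsto C(u,v)v'\big)
$$
vanishes. This is Cartan's normalisation, written for linear connections
as in \cite{tractors,CG}. In \ref{2.5} we check that, for our bundles,
it singles out the usual explicit tractor connection.

\subsection{Ambient metrics}\label{2.2}
Let $\aM$ be a manifold of dimension $n+2$ with a free $\R_+$--action
$\rho$ and an equivariant embedding $\iota:\cq\to\aM$. Let $X$ be the
generator of the action. An {\em ambient metric\/} is a metric $h$ of
signature $(p+1,q+1)$ on $\aM$ such that
\begin{enumerate}
\item[(i)] $\cl_Xh=2h$;
\item[(ii)] $h(\xi,\eta)=g_x(\pi_*\xi,\pi_*\eta)$ for all $g_x\in\cq$
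and $\xi,\eta\in T_{g_x}\cq$.
\end{enumerate}
We write $\an$ for its Levi--Civita connection,
$\aR(\xi,\eta)=[\an_\xi,\an_\eta]-\an_{[\xi,\eta]}$ for its curvature
and $\Ric(\eta,\zeta)=\tr(\xi\mapsto\aR(\xi,\eta)\zeta)$ for its Ricci
curvature, and we put $\al=h(X,\cdot\,)$. By (i), each $\rho^s$ is a
homothety and therefore preserves $\an$. By (ii), $\iota^*\al=0$, so
along $\cq$ we have
$$
T\cq=X^\perp,\qquad (T\cq)^\perp=\R X.
$$

Let $s\in\R_+$ act on $T\aM|_\cq$ by $s^{-1}\rho^s_*$. This action
preserves $h$. The quotient is thus a vector bundle $\ct\to M$ with a
metric, again denoted by $h$, and $T\aM|_\cq=\pi^*\ct$. Sections of
$\ct$ are the sections $\si$ of $T\aM|_\cq$ with $\cl_X\si=-\si$. The
subbundles $\R X\subset T\cq$ give $\ct^1\subset\ct^0\subset\ct$, and
$f\mapsto fX$ identifies $\ce[-1]$ with $\ct^1$. We say that $\an$
{\em descends\/} if the connection it induces on $T\aM|_\cq\to\cq$ is
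the pullback of a connection $\nabla$ on $\ct$.

\subsection{The derivative of $X$ along $\cq$}\label{2.3}
We shall use twice that the trace of an endomorphism equals the trace of
its restriction to any subspace containing its image.

\begin{prop*}
For any ambient metric, there is an $\R_+$--invariant one--form $\ph$ on
$\cq$ such that, for $\xi,\eta\in T\cq$ and $\zeta\in T\aM|_\cq$,
\begin{align}
\an_\xi X&=\xi+\ph(\xi)X,\label{nX}\\
d\al(\xi,\zeta)&=2\ph(\xi)\al(\zeta),\label{dal}\\
\aR(\xi,\eta)X&=d\ph(\xi,\eta)X+\ph(\eta)\xi-\ph(\xi)\eta,\label{RX}\\
\Ric(\eta,X)&=n\ph(\eta)-\eta\cdot\ph(X).\label{RicX}
\end{align}
\end{prop*}
\begin{proof}
Condition (i) says that $F:=\an X-\id$ is skew, so
$d\al=2h(F\,\cdot\,,\cdot\,)$. Since $\iota^*d\al=d\iota^*\al=0$, the
map $F$ sends $T\cq$ to $(T\cq)^\perp=\R X$. Writing $F\xi=\ph(\xi)X$
gives \eqref{nX} and \eqref{dal}. The form $\ph$ is invariant because
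$\an$ and $X$ are.

For vector fields $\xi,\eta$ on $\cq$, differentiating \eqref{nX} gives
$$
\an_\xi\an_\eta X=\an_\xi\eta+(\xi\cdot\ph(\eta))X+\ph(\eta)\xi
+\ph(\eta)\ph(\xi)X.
$$
Alternating and subtracting $\an_{[\xi,\eta]}X$, we obtain \eqref{RX}.

The endomorphism $\zeta\mapsto\aR(\zeta,\eta)X$ of $T\aM|_\cq$ has
values in $X^\perp=T\cq$. Its trace can therefore be computed on $T\cq$,
which has rank $n+1$. There \eqref{RX} applies, and
$$
\Ric(\eta,X)=d\ph(X,\eta)+(n+1)\ph(\eta)-\ph(\eta).
$$
Finally, $\cl_X\ph=0$ gives $i_Xd\ph=-d(\ph(X))$, and \eqref{RicX}
follows.
\end{proof}

\subsection{The main theorem}\label{2.4}
We can now prove the result of \v Cap and Gover.

\begin{thm*}
Let $h$ be any ambient metric for a conformal structure on $M$.

\noindent
(1) $\Ric(X,X)|_\cq=0$ if and only if $i_Xd\al|_\cq=0$. In this case,
$r=\frac12h(X,X)$ is a defining function for $\cq$ near $\cq$, and
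$dr=\al$ along $\cq$.

\noindent
(2) The following are equivalent:
\begin{enumerate}
\item[(a)] $\Ric(\eta,X)=0$ for all $\eta\in T\cq$;
\item[(b)] $d\al$ vanishes at all points of $\cq$;
\item[(c)] $\an$ descends to a connection $\nabla$ on $\ct$.
\end{enumerate}
If they hold, then $(\ct,\ct^1,h,\nabla)$ is a standard tractor bundle
for the given conformal structure, its curvature annihilates $\ct^1$,
and
$$
\iota^*\Ric=\pi^*\Ric^C.
$$

\noindent
(3) The connection $\an$ descends to a normal standard tractor
connection if and only if $\iota^*\Ric=0$.
\end{thm*}
\begin{proof}
(1) The function $\ph(X)$ is invariant, so \eqref{RicX} gives
$\Ric(X,X)=n\ph(X)$ along $\cq$. By \eqref{dal} we have
$i_Xd\al=2\ph(X)\al$ there. Thus both conditions say that $\ph(X)=0$.
The last claim follows from $r|_\cq=0$ and
$2\al=\cl_X\al=i_Xd\al+2\,dr$.

\noindent
(2) By \eqref{RicX}, $\ph=0$ implies (a). Conversely, (a) gives
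$\ph(X)=0$ by part (1), and then $\ph=0$ by \eqref{RicX}. By
\eqref{dal}, $\ph=0$ means that $d\al$ vanishes along $\cq$ whenever one
argument is tangent to $\cq$. As $\cq$ has codimension one, this is (b).

Next, a section $\si$ of $\ct$ satisfies
$\an_X\si=\an_\si X+\cl_X\si=F\si$. Hence (b) holds if and only if
$\an_X\si=0$ for all such $\si$. This is necessary for (c), since $X$ is
vertical. It is also sufficient. Indeed, if $\tilde v$ is an invariant
lift to $\cq$ of a vector field $v$ on $M$, then $\an_{\tilde v}\si$ is
independent of the lift. It is a section of $\ct$ because $\an$ is
invariant, so it defines $\nabla_v\si$.

Assume from now on that $\ph=0$. The connection $\nabla$ preserves $h$,
and $\an_{\tilde v}(fX)=f\tilde v\bmod X$ by \eqref{nX}. Together with
(ii), this shows that \eqref{solder} is an isometry whose inverse is
induced by $\pi_*$. The curvature of a pullback connection is the
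pullback of the curvature, so
\begin{equation}\label{pull}
\aR(\xi,\eta)=\ka(\pi_*\xi,\pi_*\eta)\qquad\text{for }\xi,\eta\in T\cq.
\end{equation}
In particular $\aR(X,\eta)=0$ for $\eta\in T\cq$. Moreover, $\ka$
annihilates $\ct^1$ by \eqref{RX}.

Now fix $\eta,\zeta\in T_z\cq$ and consider the endomorphism
$\xi\mapsto\aR(\xi,\eta)\zeta$ of $T_z\aM$. It kills $X$, and it has
values in $X^\perp=T_z\cq$ because
$$
h(\aR(\xi,\eta)\zeta,X)=h(\aR(\zeta,X)\xi,\eta)=0.
$$
Its trace $\Ric(\eta,\zeta)$ is therefore the trace of the map induced
on $T_z\cq/\R X=T_{\pi(z)}M$. By \eqref{pull}, that map is
$u\mapsto C(u,\pi_*\eta)\pi_*\zeta$. Hence $\iota^*\Ric=\pi^*\Ric^C$.

\noindent
(3) Either condition implies the equivalent conditions in (2), and then
$\iota^*\Ric=\pi^*\Ric^C$ gives the claim.
\end{proof}

\subsection{The connection in a choice of scale}\label{2.5}
Let us compare the result with the explicit definition of the tractor
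connection. The use of the Gauss equation for this purpose is as in
\cite{MP1,MP2}. Assume the conditions of Theorem \ref{2.4}(2) and choose
a metric $g$ in the conformal class. Viewed as a section of $\cq$, it
embeds $(M,g)$ isometrically in $\aM$. This identifies $\ct$ with
$T\aM|_M$, and $\nabla$ with the restriction of $\an$.

We use lower case abstract indices for $TM$ and couple $\nabla$ to the
Levi--Civita connection of $g$. Let $Z_a$ denote the inclusion
$TM\to\ct$, and let $Y$ be the null normal field along $M$ with
$h(X,Y)=1$. Then
\begin{equation}\label{frame}
\nabla_aX=Z_a,\qquad \nabla_aZ_b=-\Rho_{ab}X-g_{ab}Y,\qquad
\nabla_aY=\Rho_a{}^bZ_b
\end{equation}
for a symmetric tensor $\Rho_{ab}$, whose trace we denote by $\J$. The
first equation is \eqref{nX}. The second holds because $\nabla_aZ_b$ is
the second fundamental form of $M$ and $h(\nabla_aZ_b,X)=-g_{ab}$. The
third follows from the other two and $\nabla h=0$. The Gauss equation
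reads
$$
C_{ab}{}^c{}_d=R^g{}_{ab}{}^c{}_d-\delta_a^c\Rho_{bd}
+\delta_b^c\Rho_{ad}-\Rho_a{}^cg_{bd}+\Rho_b{}^cg_{ad},
$$
so $\Ric^C=\Ric^g-(n-2)\Rho-\J g$. As $n\geq3$, this vanishes exactly
when $\Rho$ is the Schouten tensor of $g$. With that value of $\Rho$,
the equations \eqref{frame} are the definition of the tractor connection
in \cite{BEG}. In particular, up to isomorphism, all ambient metrics with
$\iota^*\Ric=0$ give the same $(\ct,\ct^1,h,\nabla)$.

\section{An application}\label{3}
We now express the ambient curvature and its covariant derivatives in
terms of tractors. Both the curvature itself and the tractor
$D$--operator will be obtained from one formula for the ambient
divergence along $M$. This replaces the commutator calculations and the
second order analysis of $d\al$ in \cite[3.2 and 3.4]{CG}.

\subsection{}\label{3.1}
Assume that $\iota^*\Ric=0$, and fix $g$ as in \ref{2.5}. Capital
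indices refer to $T\aM$ or $\ct$ and are raised and lowered with $h$. An
ambient tensor field $V$ with $m$ lower indices has {\em weight\/} $w$
if $\cl_XV=(w+m)V$. Its restriction to $\cq$ is then a section of
$\otimes^m\ct^*\otimes\ce[w]$, which in the scale $g$ is just $V|_M$.
Since $\an X=\id$ along $\cq$, we have
\begin{equation}\label{euler}
\an_XV=wV\qquad\text{along }\cq.
\end{equation}
The curvature $\aR_{ABCE}$ has weight $-2$, and $\an$ lowers weights by
one.

We need two standard objects of tractor calculus, which are defined on
$M$ without reference to an ambient metric. For a tractor field $V$ of
weight $w$, put
\begin{align*}
D_AV&=(n+2w-2)\big(wY_AV+Z_A{}^a\nabla_aV\big)
-X_A(\nabla^a\nabla_a+w\J)V,\\
W_{ABCE}&=(n-4)Z_A{}^aZ_B{}^b\ka_{abCE}
-2X_{[A}Z_{B]}{}^b\nabla^a\ka_{abCE}.
\end{align*}
Both are conformally invariant, and $W$ is given in terms of the tractor
curvature by
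$W_{ABCE}=\frac3{n-2}D^F\big(X_{[F}Z_A{}^aZ_{B]}{}^b\ka_{abCE}\big)$, see
\cite[Section 2]{GP}. By a {\em universal tractor formula\/} we mean an
expression built from its inputs and $X$ by applying $D$, taking tensor
products, permuting and contracting indices, and forming linear
combinations with coefficients depending only on $n$.

For an ambient tensor field $U$, let $U(\xi)$ be the result of inserting
$\xi$ into the first slot, and put $\dv U=\an^AU_{A\cdots}$.

\begin{lem*}
If $U$ has weight $w$, then along $M$
\begin{equation}\label{div}
\dv U=\nabla^a\big(U(Z_a)\big)+\J\,U(X)+(n+w)U(Y)+(\an_YU)(X).
\end{equation}
\end{lem*}
\begin{proof}
Since $h^{-1}=g^{ab}Z_a\otimes Z_b+X\otimes Y+Y\otimes X$, we have
$$
\dv U=(\nabla^aU)(Z_a)+(\an_XU)(Y)+(\an_YU)(X).
$$
In the first term use $\nabla^aZ_a=-\J X-nY$, which follows from
\eqref{frame}. In the second use \eqref{euler}.
\end{proof}

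\subsection{}\label{3.2}
Let $r$ be a defining function for $\cq$, and write $O(r^j)$ for $r^j$
times a smooth tensor field. The hypothesis below says that
$\Ric=O(r^{k+1})$ and that the tangential components of $\Ric$ vanish to
order $k+2$.

\begin{thm*}
Let $h$ be an ambient metric with $\Ric=r^{k+1}S$, where $k\geq0$ and
$S$ is smooth with $\iota^*S=0$. Then along $\cq$
\begin{align}
(n-4)\aR&=W,\label{base}\\
(n-2\ell-4)\an^\ell\aR&=D\big(\an^{\ell-1}\aR\big)+X\otimes\Psi_\ell
\qquad\text{for }1\leq\ell\leq k,\label{step}
\end{align}
where $\Psi_\ell$ is a universal linear combination of contractions of
the tensors $\an^i\aR\otimes\an^j\aR$ with $i+j=\ell-1$. Consequently:

\noindent
(1) If $n$ is odd, or $n$ is even and $k<\frac{n-4}2$, then
$\an^\ell\aR|_\cq$ is given for $0\leq\ell\leq k$ by a universal tractor
formula in $W$, and hence in the tractor curvature.

\noindent
(2) If $n$ is even and $\frac{n-4}2<\ell\leq k$, then $\an^\ell\aR|_\cq$
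is given by a universal tractor formula in $W$ and
$\an^{(n-4)/2}\aR|_\cq$.
\end{thm*}
\begin{proof}
Put $r_A=\an_Ar$. Since $S$ is symmetric and $\iota^*S=0$, locally
$S_{AB}=r_AK_B+r_BK_A+O(r)$ for a one--form $K$. The contracted Bianchi
identity thus gives
\begin{equation}\label{divR}
(\dv\aR)_{BCE}=2\an_{[C}\Ric_{E]B}
=2(k+1)r^k\,r_B\,r_{[C}K_{E]}+O(r^{k+1}).
\end{equation}

We first prove \eqref{base}. Regard $\aR$ as a two--form, suppressing
its last two indices. Let $\eta$ be $X$ or $Z_b$. Then $\eta$ is tangent
to $\cq$, so along $M$ we have $(\dv\aR)(\eta)=0$ by \eqref{divR} and
$\aR(X,\eta)=0$ by \eqref{pull}. Formula \eqref{div} for $U=\aR$ becomes
$$
0=\nabla^a\big(\aR(Z_a,\eta)\big)-\aR(Z_a,\nabla^a\eta)
+(n-2)\aR(Y,\eta)+(\an_Y\aR)(X,\eta).
$$
For $\eta=X$, only the third term survives. Hence $\aR(Y,X)=0$, and so
$\aR(X,\cdot\,)=0$ along $M$. Differentiating this gives
$(\nabla_b\aR)(X,Y)=\aR(Y,Z_b)$. For $\eta=Z_b$, the first three terms
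add up to $\nabla^a\ka_{ab}+(n-3)\aR(Y,Z_b)$ by \eqref{pull} and
\eqref{frame}. By the Bianchi identity and \eqref{euler}, the last one
is
$$
(\an_X\aR)(Y,Z_b)+(\nabla_b\aR)(X,Y)=(-2+1)\aR(Y,Z_b).
$$
Thus $(n-4)\aR(Y,Z_b)=-\nabla^a\ka_{ab}$. Since $\aR(X,\cdot\,)=0$, we
also have
$$
\aR_{AB}=Z_A{}^aZ_B{}^b\ka_{ab}+2X_{[A}Z_{B]}{}^b\aR(Y,Z_b),
$$
and \eqref{base} follows.

Next, let $V$ have weight $w$ and apply \eqref{div} to $U=\an V$, which
has weight $w-1$. Since $\aR(X,Y)=0$, the last term is
$(\an_X\an V)(Y)=(w-1)\an_YV$. So the ambient Laplacian
$\aDe=\an^A\an_A$ satisfies
$$
\aDe V=(\nabla^a\nabla_a+w\J)V+(n+2w-2)\an_YV
$$
along $M$. There we also have
$\an_AV=wY_AV+Z_A{}^a\nabla_aV+X_A\an_YV$. Eliminating $\an_YV$, we
obtain
\begin{equation}\label{D}
(n+2w-2)\an_AV=D_AV+X_A\aDe V.
\end{equation}

Now take $V=\an^{\ell-1}\aR$ with $1\leq\ell\leq k$, so that
$n+2w-2=n-2\ell-4$. Apply $\an^F$ to the Bianchi identity
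$\an_F\aR_{AB}=\an_A\aR_{FB}-\an_B\aR_{FA}$ and commute the derivatives.
This shows that $\aDe\aR_{ABCE}$ equals $2\an_{[A}(\dv\aR)_{B]CE}$ plus
universal contractions of $\aR\otimes\aR$. By \eqref{divR}, the former
term is $O(r^k)$, since $r_{[A}r_{B]}=0$. We apply $\an^{\ell-1}$ and
move $\aDe$ to the left. Each commutation produces only universal
contractions of $\an^i\aR\otimes\an^j\aR$ with $i+j=\ell-1$, so
$$
\aDe\an^{\ell-1}\aR=\Psi_\ell+O(r^{k-\ell+1})
$$
with $\Psi_\ell$ as claimed. The error term vanishes along $\cq$, and
\eqref{D} gives \eqref{step}. As $g$ was arbitrary, \eqref{base} and
\eqref{step} hold on all of $\cq$.

The coefficient $n-2\ell-4$ vanishes only for $\ell=\frac{n-4}2$, so (1)
and (2) follow by induction on $\ell$.
\end{proof}

\subsection*{Remark}
In the range covered by part (1), the fields $\an^\ell\aR|_\cq$ depend
only on the conformal structure. Any complete contraction of a tensor
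product of them is therefore a conformal invariant, and the recursion
\eqref{base}, \eqref{step} produces a tractor formula for it. This is
the description of ambient Weyl invariants given in \cite[3.5]{CG}.

\end{document}
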